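# Parametrized symmetric spectra with every object cofibrant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hebestreit, Sagave and Schlichtkrull constructed model categories of parametrized spectra that carry a convolution smash product over any E∞ base. We show that the flat objects in their categories form proper, combinatorial model categories in their own right, and that the cofibrations are exactly the monomorphisms. The external and convolution smash products give closed monoidal model structures. These products and the pushforward f_! preserve all weak equivalences. For a fibration f, both adjunctions f_! ⊣ f^* ⊣ f_* are Quillen. We also prove that the original model structures are right proper, and that the passage to a subcategory cannot be avoided.

## 1. Introduction

Let 𝓘 be the category of finite sets and injections. Let 𝓟 be the category of symmetric spectra in retractive simplicial sets, with its external smash product ⊼. Each object has a base 𝓘-space, and 𝓟_X denotes the fibre over an 𝓘-space X.

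### Previously known results

The main results of Hebestreit–Sagave–Schlichtkrull [HSS, Theorems 1.2, 1.3, 1.6] are as follows.

- The categories 𝓟_X have *local* model structures, which integrate to a monoidal model structure on 𝓟.
- A map f of bases gives a Quillen adjunction f_! ⊣ f^*. It is a Quillen equivalence if f is an 𝓘-equivalence.
- For a commutative 𝓘-space monoid M, the convolution product on 𝓟_M models Day convolution on Fun(M_{h𝓘}, Sp).

This leaves three gaps. The products have to be derived. The functor ℝf_* does not come from a right Quillen functor. Finally, right properness is proved only for fibrations coming from the base [HSS, Proposition 8.11; see also Remark 6.12].

Other work addresses parts of this.

- Braunack-Mayer [BM] constructs a left proper monoidal model over constant bases, in which pullback along a fibration is also left Quillen. Constant bases do not support convolution over general E∞ spaces.
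- Malkiewich [Mal] finds a class of parametrized orthogonal spectra preserved by ⊼, f_! and f^*. As he notes, it does not fit into a model structure.
- Sati and Schreiber [SaSc] construct a model with coefficients in a field, which is monoidal after restriction to 1-types.
- Sagave and Schwede [SSw] show that the product ⊠ of 𝓘-spaces preserves all weak equivalences. They also show that every presentably symmetric monoidal ∞-category has some model with this property. That general theorem does not supply right properness or base change functors.

### New results

Let 𝓕 ⊂ 𝓟 be the full subcategory of flat objects (Definition 4.1). For a flat 𝓘-space X put 𝓕_X = 𝓕 ∩ 𝓟_X. Every space is represented by a flat 𝓘-space, and every E∞ space by a flat commutative 𝓘-space monoid [SSk, §3]. So no bases are lost.

**Theorem A.** Let X and Y be flat 𝓘-spaces and M a flat commutative 𝓘-space monoid.

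1. 𝓕 and 𝓕_X are proper combinatorial model categories. Their weak equivalences are the local equivalences, and **their cofibrations are exactly the monomorphisms**. The inclusions 𝓕 → 𝓟 and 𝓕_X → 𝓟_X are right Quillen equivalences. A map in 𝓕_X is a fibration if and only if it is one in 𝓕, and 𝓕 is the integral model category of X ↦ 𝓕_X.
2. 𝓕 is a closed symmetric monoidal model category under ⊼, and so is 𝓕_M under convolution. The products and internal Homs are those of 𝓟 and 𝓟_M, and the Quillen equivalences in (1) are symmetric monoidal. **Both products preserve all weak equivalences.**
3. Every f: Y → X gives a Quillen adjunction f_!: 𝓕_Y ⇄ 𝓕_X : f^*, and f_! preserves all weak equivalences. It is a Quillen equivalence if f is an 𝓘-equivalence. If f is an 𝓘-fibration, then f^* preserves all weak equivalences and **has a right adjoint f_* that is right Quillen**. Every f factors, through a flat 𝓘-space, as an 𝓘-equivalence followed by an 𝓘-fibration.
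4. The inclusions of commutative monoids CAlg(𝓕) → CAlg(𝓟) and CAlg(𝓕_M) → CAlg(𝓟_M) become equivalences of ∞-categories after inverting local equivalences.

**Theorem B.** The absolute and positive local model structures of [HSS] on 𝓟 and on every 𝓟_X are right proper, in both the simplicial and the topological versions.

**Proposition C.** Neither 𝓟 nor the category of symmetric spectra of simplicial sets has a monoidal model structure with the usual product and weak equivalences in which every object is cofibrant.

Weak equivalences in these categories are closed under filtered colimits. So Theorem A and [Law, Theorem 1] show that 𝓕 and 𝓕_M are *excellent* in the sense of [HTT, A.3.2.16]. To my knowledge, Theorem A is new even for M = ∗. In that case it says that flat symmetric spectra form a proper, stable, excellent model category.

The main point is that flatness, normally viewed as a cofibrancy condition, is preserved by *right* adjoints: limits, internal Homs and f_*. This is proved in §§4–5.

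Flat model structures on the ambient categories are due to Shipley [Shi] and Pavlov–Scholbach [PS]. Elementwise flatness criteria are known for 𝓘-spaces [SSk, §3] and for ordinary symmetric spectra, by Ponto and Zakharevich [PZ]. Definition 4.1 extends both. Treating flat 𝓘-spaces as a category in their own right goes back to [SSw].

## 2. Preliminaries

Spaces are simplicial sets, and the model structures of [HSS] are the absolute ones, unless stated otherwise.

### 2.1. 𝓟 as a diagram category

Put S¹ = Δ¹/∂Δ¹, and let S^C be its smash power indexed by a finite set C. Let D be the simplicial category of finite sets with

D(A,B) = ∐_{α: A ↪ B} S^{B∖αA}.

The coproduct is unpointed, and composition is by smashing. The base point of the summand α = id is a natural idempotent z.

A retractive space is the same as a space with an idempotent. Unwinding the definition of 𝓟 therefore identifies it with the category of simplicial functors E: D → sSet. The base of E is its retract zE, and we call the simplices of zE *base simplices*. Limits and colimits are computed levelwise, and 𝓟 is a presheaf category.

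We identify 𝓘-spaces with the objects on which z is the identity, and spaces with constant 𝓘-spaces. The base functor is both left and right adjoint to the inclusion of 𝓘-spaces. For f: Y → X we have

f_!E = E ∪_Y X and f^*F = F ×_X Y.

Write D_A = D(A,−), and write + for disjoint union of finite sets. The product ⊼ is Day convolution, so D_A ⊼ D_B = D_{A+B}. The convolution product in 𝓟_M is μ_!(E ⊼ F), where μ: M ⊠ M → M is the multiplication.

### 2.2. Results used from [HSS]

**(H1)** The local model structures are left Bousfield localizations of the level model structures. 𝓟 is monoidal and 𝓟_X is stable. The three classes of maps in 𝓟_X are detected in 𝓟. A map E → F with base f is a fibration exactly when f is an 𝓘-fibration and E → f^*F is a fibration. Between 𝓘-spaces, the local equivalences are the 𝓘-equivalences. [HSS, §§5–6]

**(H2)** If g: U → X is an 𝓘-equivalence and B ∈ 𝓟_X is fibrant, then g^*B → B is a local equivalence. [HSS, Corollary 6.9]

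**(H3)** If Y → X is an 𝓘-fibration between 𝓘-fibrant objects, then − ×_X Y preserves local equivalences in 𝓟/X. [HSS, Lemma 8.10]

We record two consequences. First, the functor Θ(E) = E/zE from 𝓟 to symmetric spectra is left Quillen by (H1). It also preserves level equivalences. So it sends all local equivalences to stable equivalences.

Second, one can localize the injective level model structure on 𝓟 [HTT, A.3.3.2] at the same maps. The result is a left proper combinatorial model structure whose cofibrations are the monomorphisms and whose weak equivalences are the local equivalences. In particular, **pushouts along monomorphisms are homotopy pushouts**.

## 3. Right properness

**Lemma 3.1.** Let Q be a levelwise homotopy cartesian square in 𝓟_U. Then ΘQ is a stably homotopy cocartesian square of symmetric spectra.

*Proof.* We use the dual of a lemma of Rezk [Re2]. In a pointed ∞-category with finite limits and colimits, if R is a cartesian square, then the counit ΣΩR → R factors, as a map of squares, through a cocartesian square. This is [HA, Lemma 6.1.1.26] for n = 1 and the identity functor of the opposite category.

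Apply this to the square Q_{n+1} of retractive spaces over U(n+1). Let ι: U(n) → U(n+1) be the structure map. The structure map Σ(ι_!Q_n) → Q_{n+1} factors through the counit, and hence through a cocartesian square.

Collapsing the base preserves cocartesian squares. Let C be the levelwise total homotopy cofibre of ΘQ. It follows that each structure map C_n ∧ S¹ → C_{n+1} is null-homotopic. So the naive homotopy groups of C vanish, and C is stably trivial by [HoSS, Theorem 3.1.11]. ∎

**Lemma 3.2.** In 𝓟_U, the pullback w′: E′ → E of a local equivalence w: B′ → B along a level fibration E → B is a local equivalence.

*Proof.* Pull the square back along a cofibrant replacement of U that is a level acyclic fibration. This changes its corners by level equivalences, so we may assume that U is cofibrant. Then U → colim U is an 𝓘-equivalence [SSk, Theorem 3.3]. Hence there is an 𝓘-equivalence U → K with K a Kan complex.

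For each vertex v of K choose a Kan fibration P_v → K with P_v contractible and v in its image. For T ∈ 𝓟/K put

Φ_v(T) = Θ(T ×_K P_v).

By (H3), Φ_v sends local equivalences to stable equivalences. After applying − ×_K P_v, our square is still a pullback along a level fibration. So Φ_v sends it to a homotopy cocartesian square, by Lemma 3.1. Since Φ_v(w) is a stable equivalence, so is Φ_v(w′).

Replace w′ by a map Ê′ → Ê of fibrant objects of 𝓟/K. Their bases map to K by acyclic 𝓘-fibrations, hence by level acyclic fibrations. Thus Ê ×_K P_v is fibrant and has a levelwise contractible base. Its map to Φ_v(Ê) is therefore a level equivalence. The same holds for Ê′.

It follows that Ê′ ×_K P_v → Ê ×_K P_v is a local equivalence between fibrant objects, hence a level equivalence. So each Ê′_n → Ê_n is an equivalence on all homotopy fibres over K, and is a weak equivalence. ∎

*Proof of Theorem B.* By [Bou, Lemma 9.4], it suffices to show that the pullback of a local equivalence w: T → B along a fibration p: E → B *between fibrant objects* is a local equivalence.

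Let f be the base of p, and factor p as E → f^*B → B. Pullback along the second map preserves local equivalences by (H3). The first map is a fibration between fibrant objects by (H1). So we may assume that p lies in some 𝓟_X.

The base g: U → X of w is a retract of w, hence an 𝓘-equivalence. By (H2), g^*B → B and g^*E → E are local equivalences. Therefore T → g^*B is a local equivalence in 𝓟_U. By Lemma 3.2, so is

T ×_B E = T ×_{g^*B} g^*E → g^*E.

Composing with g^*E → E proves that 𝓟 is right proper.

The functor Sing from the topological version is a right Quillen equivalence [HSS, Proposition 6.14]. Since |Sing E| → E is always a level equivalence, Sing preserves and reflects local equivalences. It also preserves pullbacks, so the topological version is right proper.

The positive structures have the same weak equivalences as the absolute ones [HSS, Proposition 5.9], and right properness depends only on the weak equivalences [Re1, §2]. Finally, each 𝓟_X inherits its pullbacks, fibrations and weak equivalences from 𝓟. ∎

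## 4. Flat objects

A *colour* in degree k is a k-simplex of S¹ other than the base point. For i ∉ A and a colour c, the inclusion A ⊂ A+i gives an operator

σ_i^c: E(A)_k → E(A+i)_k.

These operators commute with z, and with each other for distinct indices. On base simplices, σ_i^c does not depend on c and is the structure map σ_i of the 𝓘-space zE.

**Definition 4.1.** An object E is *flat* if the following hold in every degree, for all A, all distinct i, j ∉ A, and all colours c, d.

- **(F1)** σ_i^c is injective.
- **(F2)** If σ_i^c x = σ_i^d y and c ≠ d, then x = zx.
- **(F3)** If x ∈ E(A+j) and y ∈ E(A+i) satisfy σ_i^c x = σ_j^d y, then x = σ_j^d w and y = σ_i^c w for a unique w ∈ E(A).

For base simplices, (F1) and (F3) also hold for the σ_i in degree 0, because degree 0 is a retract of degree 1. For 𝓘-spaces, the definition is therefore the flatness criterion of [SSk].

**Lemma 4.2.**

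(a) 𝓕 is closed under limits, retracts, filtered colimits and orbits of group actions. It contains every D_A and every constant 𝓘-space.

(b) If E ⊂ F are flat and σ_i^c y lies in E, then y lies in E. The same holds for σ_i on base simplices.

(c) If U ⊂ V and E are flat, then every pushout E ∪_U V is flat.

*Proof.* (a) Each condition says that a certain natural map between finite limits of values of E is bijective. This gives limits, retracts and filtered colimits. An equation between orbits lifts to E after changing one representative, which gives orbits.

A non-base simplex of D_A(B) is an injection A → B together with a colouring of its complement. The operator σ_i^c gives the new element i the colour c. The three conditions are immediate from this description. They are trivial for constant 𝓘-spaces.

(b) Choose another new index j. Transport along the bijection A+i ≅ A+j shows that σ_j^c y also lies in E. We have σ_i^c(σ_j^c y) = σ_j^c(σ_i^c y). So (F3) in E gives w ∈ E(A) with σ_i^c w = σ_i^c y. By (F1) in F, y = w. For base vertices, apply this to their degeneracies.

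(c) As a set, each value of the pushout is E ⊔ (V∖U). By (b), the operators σ_i^c preserve both parts. So each instance of (F1)–(F3) reduces to the same condition in E or in V. ∎

Let G = D_A/H for a subgroup H ≤ Σ_A. A *cell* is a map of one of the following two types:

- **base type:** zG × ∂Δ^k → zG × Δ^k;
- **total type:** (G × ∂Δ^k) ∪ (zG × Δ^k) → G × Δ^k.

By Lemma 4.2, cells are monomorphisms between flat objects. The cells with H trivial are the generating cofibrations of [HSS].

**Proposition 4.3.** Let E be flat. A map E → F is a relative cell complex if and only if it is injective and F is flat.

*Proof.* "Only if" follows from Lemma 4.2. For the converse we first establish a normal form.

Call i ∈ B *removable* for a non-base simplex x ∈ F(B) if x = σ_i^c y for some colour c and some y. For a base simplex, use σ_i and base simplices y instead. Call x *primitive* if it has no removable index.

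Removing indices one at a time writes x as the image of a primitive simplex x₀ ∈ F(A), for some A ⊂ B. This expression is unique. Indeed, repeated use of (F3) shows that B∖A is exactly the set of removable indices of x. If x is not a base simplex, their colours are determined by (F2). Finally x₀ is determined by (F1).

Now let E ⊊ F both be flat. Choose A of least cardinality with E(A) ≠ F(A). Choose x ∈ F(A)∖E(A), taking a base simplex if there is one, and of least dimension k subject to this. Then x is nondegenerate and its faces lie in E. If x is not a base simplex, then zx lies in E too.

Let H ≤ Σ_A be the stabilizer of x. Attach the corresponding cell to E, of base type if x is a base simplex and of total type otherwise. This gives a factorization E → E′ → F. We claim that E′ → F is injective.

The new simplices of E′ are pairs ([u], s). Here s: [m] → [k] is surjective, and u ∈ D(A,B)_m is taken modulo H. The simplex u is a base simplex for a cell of base type, and a non-base simplex otherwise. The pair maps to u·s^*x.

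The simplex s^*x is not in E. So it is primitive, by minimality of A, and u·s^*x is not in E, by Lemma 4.2(b). Suppose that u·s^*x = u′·s′^*x. Uniqueness of the normal form gives u′ = uh and s^*x = s′^*(hx) for some h ∈ Σ_A. The Eilenberg–Zilber lemma gives s = s′ and hx = x, so h ∈ H. This proves the claim.

Thus E′ is a strictly larger flat subobject of F. Transfinite iteration exhausts F. ∎

## 5. Right adjoints preserve flatness

Call a map of simplicial sets Z → Δ^k *split* if it is a retract, over Δ^k, of a projection Δ^k × L → Δ^k. Split maps are closed under coproducts over Δ^k and under Z ↦ Z × L.

A Kan fibration Z → Δ^k is split. Its graph Z → Δ^k × Z is an acyclic cofibration, so it has a retraction over Δ^k.

Call an m-simplex of Z *generic* if its image θ: [m] → [k] is surjective.

**Lemma 5.1.** Let Z → Δ^k be split and let W be a simplicial set. Suppose that a simplex of W of the same dimension is assigned to each generic simplex of Z, compatibly with all simplicial operators between generic simplices. Then the assignment extends uniquely to a map Z → W.

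*Proof.* Regard sSet/Δ^k as presheaves on Δ/[k]. Let j be the inclusion of the full subcategory of surjections. The claim holds for every Z in the class 𝒢 of objects for which the counit j_!j^*Z → Z is an isomorphism.

The class 𝒢 is closed under colimits and retracts. Since j is fully faithful, 𝒢 contains every surjection Δ^m → Δ^k. Each member of 𝒢 is a colimit of such surjections.

The prism Δ^m × Δ¹ is obtained by gluing its m+1 top simplices along its m interior faces. All of these surject onto Δ^m. Hence 𝒢 is closed under − × Δ¹. So 𝒢 contains Δ^k × (Δ¹)^n, and its retract Δ^k × Δ^n. Taking colimits and then retracts, it contains every split map. ∎

For f: Y → X let Π_f: 𝓟/Y → 𝓟/X be the right adjoint of pullback. It exists because 𝓟 is a presheaf category.

**Theorem 5.2.** Let f: Y → X be a map of flat 𝓘-spaces. Suppose that, for every N, the pullback of Y(N) → X(N) to each simplex of X(N) is split. If F is flat and F → Y is any map, then Π_f F is flat.

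*Proof.* **Description of the simplices.** A k-simplex of (Π_f F)(A) consists of a simplex b ∈ X(A)_k and a map over Y

g: Z_b → F, where Z_b = (D_A × Δ^k) ×_X Y.

We denote it by g and say that it lies over b. An m-simplex of Z_b(N) is a triple ξ = (u, θ, y), where u ∈ D(A,N)_m, θ: [m] → [k] and y ∈ Y(N)_m satisfy f(y) = u·θ^*b. Thus

Z_b(N) = ∐_{α: A ↪ N} S^{N∖αA} × (Δ^k ×_{X(N)} Y(N)),

which is split over Δ^k. By Lemma 5.1, g is determined by its values on generic simplices.

Fix distinct i, j ∉ A. We may restrict to sets N disjoint from {i,j}, since these form an equivalent full subcategory of D. Put

ξ+i = (u + id_i, θ, σ_i y) ∈ Z_{σ_i b}(N+i).

By definition, (σ_i^c g)(u′, θ, y′) = g(u′∘σ_i^{θ^*c}, θ, y′). Naturality of g therefore gives

(σ_i^c g)(ξ+i) = σ_i^{θ^*c}(g(ξ)).  (∗)

Similarly (zg)(ξ) = z(g(ξ)). If ξ is generic, then θ^* is injective, so it sends colours to colours and distinct colours to distinct colours.

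**(F1).** Suppose that σ_i^c g = σ_i^c g′. Since X is flat, g and g′ lie over the same b. By (∗) and (F1) for F, they agree on generic simplices. Hence g = g′.

**(F2).** Suppose that σ_i^c g = σ_i^d g′ with c ≠ d. Again g and g′ lie over the same b. By (∗) and (F2) for F, we have g(ξ) = z(g(ξ)) for generic ξ. Hence g = zg.

**(F3).** Suppose that σ_i^c g = σ_j^d h, with g in level A+j and h in level A+i. Since X is flat, g and h lie over σ_j b and σ_i b for a unique b ∈ X(A)_k.

Let ξ ∈ Z_b(N) be generic. Evaluating at ξ+i+j and using (∗) gives

σ_i^{θ^*c} g(ξ+j) = σ_j^{θ^*d} h(ξ+i).

By (F3) for F there is a unique w(ξ) ∈ F(N) with

σ_j^{θ^*d} w(ξ) = g(ξ+j) and σ_i^{θ^*c} w(ξ) = h(ξ+i).  (∗∗)

By uniqueness, w is compatible with simplicial operators between generic simplices. So Lemma 5.1 extends it to a map w: Z_b(N) → F(N).

For generic ξ and v ∈ D(N,N′) of the same dimension, applying v + id_j to (∗∗) and using (F1) gives w(vξ) = v·w(ξ). Also, w(ξ) lies over y, because σ_j is injective on Y. Both identities extend to all simplices by Lemma 5.1, applied to D(N,N′) × Z_b(N) and to Z_b(N). So w is a k-simplex of (Π_f F)(A).

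It remains to check that σ_j^d w = g. Let η = (u, θ, y) be a generic simplex of Z_{σ_j b}(N). Put ξ = (u∘σ_j^{θ^*d}, θ, y), so that (σ_j^d w)(η) = w(ξ). Then

σ_i^{θ^*c} w(ξ) = h(ξ+i) = (σ_j^d h)(η+i) = (σ_i^c g)(η+i) = σ_i^{θ^*c} g(η).

By (F1), σ_j^d w and g agree on generic simplices, so they are equal. By symmetry σ_i^c w = h. Uniqueness of w follows from (F1). ∎

**Corollary 5.3.** If F is flat and E ∈ 𝓟 is arbitrary, then the internal Hom for ⊼, denoted Hom(E,F), is flat.

*Proof.* Apply Theorem 5.2 to f: K → ∗, where K is a space. It shows that the levelwise mapping object F^K = Π_f(F × K) is flat. The shift F(A+−) is flat directly from the definition. Hence

Hom(D_A × Δ^k, F) = F(A+−)^{Δ^k}

is flat. Every E is a colimit of objects D_A × Δ^k, so Hom(E,F) is a limit of flat objects. ∎

## 6. Proof of Theorem A

### 6.1. The model structure on 𝓕

We first obtain the flat model structure 𝓟_fl on 𝓟 (compare [PS]). Its generating cofibrations are the cells, and its weak equivalences are the local equivalences. The hypotheses of Smith's theorem [Bek, Theorem 1.7] hold for the following reasons.

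- The local equivalences are the weak equivalences of a combinatorial model category.
- The cells include the generating cofibrations of 𝓟. So a map with the right lifting property against all cells is a local equivalence.
- Injective local equivalences are closed under pushout and transfinite composition, by §2.2.

By Proposition 4.3 and closure under retracts, the cofibrant objects of 𝓟_fl are exactly the flat objects. The cofibrations between them are exactly the injections. In particular, cofibrant objects of 𝓟 are flat, and so are cofibrant objects of 𝓟_X when X is flat.

The subcategory 𝓕 is closed under limits and filtered colimits. So it is reflective and locally presentable [AR, Theorem 2.48]. In particular it is bicomplete, and its monomorphisms are the injections. Write L for the reflection.

Restrict the three classes of maps of 𝓟_fl to 𝓕. Both factorizations of a map between cofibrant objects have a cofibrant middle term. So all the model category axioms hold in 𝓕.

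The inclusion 𝓕 → 𝓟_fl is right Quillen. Applying L to generating sets for 𝓟_fl gives generating sets for 𝓕. The category 𝓕 is left proper because every object is cofibrant. It is right proper by Theorem B, since its pullbacks are computed in 𝓟 and its fibrations are fibrations in 𝓟.

The inclusion 𝓕 → 𝓟 is right Quillen and creates weak equivalences. The unit E → LE is an isomorphism for cofibrant E. So the inclusion is a Quillen equivalence.

### 6.2. The fibres

Flat 𝓘-spaces form a model category with the three classes inherited from 𝓕. They are bicomplete by the same reflection argument. To factor a map, factor it in 𝓕 and take bases, which are retracts.

Let f be a map of flat 𝓘-spaces. By Lemma 4.2, f_! and f^* preserve flat objects, and both preserve injections. The map E → f_!E is a pushout of f along a monomorphism. So by §2.2:

**(†)** f_! preserves local equivalences, and E → f_!E is a local equivalence whenever f is an 𝓘-equivalence.

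**Lemma 6.1.** A map p: E → F in 𝓕 with base f is an (acyclic) fibration if and only if f and p̂: E → f^*F are.

*Proof.* The map p is the composite of p̂ and a pullback of f. This proves "if". Conversely, suppose that p is an (acyclic) fibration. Then so is its retract f.

Let j: G → G′ be a monomorphism in 𝓕 with base u. The induced map j̄: u_!G → G′ is injective, because G ∩ zG′ = zG. By (†), it is acyclic if j is. Lifting problems of j against p̂ are the same as lifting problems of j̄ against p, with the same solutions. So p̂ is an (acyclic) fibration. ∎

The subcategory 𝓕_X is closed in 𝓟_X under limits and filtered colimits. So it too is reflective and locally presentable. Give it the three classes of maps inherited from 𝓕. Only the factorization axiom needs proof.

Let E → F be a map in 𝓕_X. Factor it in 𝓕 as a monomorphism j: E → G followed by a fibration p: G → F, with either one acyclic. On bases we get maps s: X → X′ and r: X′ → X with rs = id. Both are weak equivalences, so r is an acyclic fibration.

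The map s gives a section F → r^*F of the acyclic fibration r^*F → F. This section is a weak equivalence. Put

G′ = F ×_{r^*F} G.

This object has base X. By Lemma 6.1, G′ → F is a fibration, and it is acyclic if p is. By right properness, G′ → G is a weak equivalence. So the induced monomorphism E → G′ is acyclic if j is. This gives both factorizations in 𝓕_X.

Generating sets for 𝓕_X are given by the maps g_!(j̄). Here j runs through generating (acyclic) cofibrations of 𝓕, and g through maps from the base of the target of j to X. This follows from the lifting correspondence in Lemma 6.1. Properness and the Quillen equivalence with 𝓟_X follow as in §6.1.

Finally, let E → F be a map in 𝓕 with base f. It is injective exactly when f and f_!E → F are. By (†), it is a weak equivalence exactly when f and f_!E → F are. Together with Lemma 6.1, these conditions define the integral model structure of [HP]. This proves (1).

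### 6.3. The monoidal structures

Let G = D_A/H and G′ = D_B/H′. Then G ⊼ G′ = D_{A+B}/(H × H′), and applying z to either factor or to both gives the base of this object. It follows that the pushout product of two cells is a relative cell complex. It is an isomorphism when the two cells have different types.

So pushout products of cofibrations in 𝓟_fl are cofibrations. In particular, 𝓕 is closed under ⊼. It contains the unit D_∅, and it is closed under internal Homs by Corollary 5.3.

Next we show that F ⊼ − preserves local equivalences when F is flat. This is the standard argument; compare [HSS, Lemma 8.8]. Since H acts freely on the set of injections out of A,

(G ⊼ E)(B) ≅ ∐_{[α] ∈ 𝓘(A,B)/H} E(B∖αA).

The same formula with zE in place of E describes zG ⊼ E. Hence the product of a cell with E is a monomorphism, and its source and target preserve level equivalences as functors of E. By induction over cells, F ⊼ − preserves level equivalences.

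Let (−)^c denote cofibrant replacement in 𝓟. Then F^c ⊼ E^c → F ⊼ E^c → F ⊼ E are level equivalences. Since 𝓟 is monoidal, F ⊼ − preserves local equivalences.

Pushouts along monomorphisms in 𝓕 are computed in 𝓟, by Lemma 4.2(c). The acyclic case of the pushout product axiom in 𝓕 now follows by two-out-of-three.

For 𝓕_M, the functor μ_! preserves flat objects, pushouts, monomorphisms and weak equivalences. The unit is the pushforward of D_∅ along ∗ → M, so it is flat. Thus 𝓕_M is closed under convolution, convolution preserves weak equivalences, and the pushout product axiom holds.

Let E, F ∈ 𝓟_M. The base of Hom(E,F) is the internal Hom of 𝓘-spaces Hom_⊠(M,M). By adjunction, the internal Hom of 𝓟_M is the pullback of Hom(E,F) along the adjoint M → Hom_⊠(M,M) of μ. If F is flat, this is a limit of flat objects, so it is flat.

In both cases, then, internal Homs into flat objects are flat. By Day's reflection theorem [Day], the reflections are strong symmetric monoidal. This proves (2).

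### 6.4. Base change

We have seen that f_! preserves monomorphisms and weak equivalences, so it is left Quillen.

Suppose that f is an 𝓘-equivalence and F ∈ 𝓕_X is fibrant. Then E → f_!E is a weak equivalence by (†), and f^*F → F is one by right properness. So a map f_!E → F is a weak equivalence exactly when its adjoint is. Hence f_! ⊣ f^* is a Quillen equivalence.

Now let f: Y → X be an 𝓘-fibration. It is a fibration in 𝓟, so f^* preserves all local equivalences by Theorem B. It also preserves monomorphisms.

Let F ∈ 𝓕_Y. For any 𝓘-space V over X there is exactly one map V ×_X Y → F over Y. So the base of Π_f F is X. Since f is a levelwise Kan fibration, Theorem 5.2 shows that Π_f F is flat. Thus Π_f restricts to a right adjoint f_*: 𝓕_Y → 𝓕_X of f^*, and this adjunction is Quillen.

Finally, factor any f in the 𝓘-model structure as an acyclic cofibration followed by a fibration. The first map is a retract of a relative cell complex, so the middle term is flat. This proves (3).

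### 6.5. Commutative monoids

The categories CAlg(𝓟) and CAlg(𝓟_M) have model structures transferred from the positive local model structures [HSS, Theorems 6.17, 6.19]. It suffices to show that their cofibrant objects are flat. Functorial cofibrant replacement is then inverse to the inclusion, up to natural weak equivalence.

Write ⊗ for the relevant product. A generating positive cofibration i is a monomorphism between flat objects. By §6.3 and Lemma 4.2(a), so is the map of orbits i^{□n}/Σ_n of its n-fold pushout product.

A pushout R → R′ of Sym(i) is a countable composite of pushouts of the maps R ⊗ (i^{□n}/Σ_n) [Whi, Appendix B]. So R′ is flat if R is. The initial commutative monoid is flat, and flatness is preserved by filtered colimits and retracts. This proves (4) and completes the proof of Theorem A. ∎

## 7. Proof of Proposition C

In a monoidal model category with every object cofibrant, the product preserves weak equivalences. By (H1), it therefore suffices to find a symmetric spectrum T for which T^c ∧ T^c → T ∧ T is not a stable equivalence. Here T^c → T is a cofibrant replacement by a level equivalence.

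We use one consequence of Schwede's spectral sequence [Sch, §5]. If the naive homotopy groups of a symmetric spectrum E vanish below degree r, then so do the true homotopy groups, and

π_r E ≅ colim_{n ∈ 𝓘} π_{n+r}(E_n).

In this colimit the action of Σ_n is twisted by the sign.

Write F_n for the free symmetric spectrum functor in level n. Let T be the strict cokernel of the map F_1S¹ → F_0S¹ adjoint to the diagonal S¹ → S¹ ∧ S¹. Identify |S¹| with the one-point compactification (0,1)⁺. Since ∧ preserves colimits in each variable,

|T_n| = {(t,x) ∈ (0,1) × (0,1)^n : x_a ≠ t for all a}⁺,

|(T ∧ T)_n| = {(s,t,x) ∈ (0,1)² × (0,1)^n : x_a ≠ s and x_a ≠ t for all a}⁺.

The components of these open sets are convex. We call them *chambers* and give them the standard orientation. The two spaces are wedges of spheres indexed by the chambers, of dimensions n+1 and n+2 respectively.

The colimit formula therefore applies to π_1T and π_2(T ∧ T). In both colimit systems, the sign-twisted action of Σ_n permutes the chambers. The structure map sends a chamber U to the sum of the chambers contained in U × (0,1).

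To a chamber U of (T ∧ T)_n assign the function

(s,t) ↦ vol{x ∈ (0,1)^n : (s,t,x) ∈ U}.

This respects permutations and structure maps. So it defines a homomorphism from π_2(T ∧ T) to the group of real functions on (0,1)².

The group π_2(T^c ∧ T^c) = π_1T ⊗ π_1T is generated by products of a chamber U of T_m and a chamber V of T_n. Up to sign, such a product maps to the sum of the chambers of (T ∧ T)_{m+n} contained in U × V. Its function is a polynomial of the form

± s^a (1−s)^{m−a} t^b (1−t)^{n−b}.

But the chamber {s < x_1 < t} of (T ∧ T)_1 has the function max(t−s, 0), which is not a polynomial. So T^c ∧ T^c → T ∧ T is not surjective on π_2. ∎
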